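\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\ga}{\alpha}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Theta hyperplanes in genus $8$ and beyond]{Reconstruction of curves from their theta hyperplanes in genus $8$, and the exact range of the Steiner set formula}
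\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\c Celik and Lehavi proved, by a certified numerical computation, a formula that recovers a generic canonical curve of genus $6$ or $7$ from linear spans attached to its Steiner sets. We determine these spans in every genus $g\ge6$. The formula holds in genus $8$ and fails in every genus $g\geq 9$. The proof, which also covers genera $6$ and $7$, needs no computer.
\end{abstract}
\maketitle

\section{Introduction}

Each odd theta characteristic of a generic complex canonical curve $C\subset\PP^{g-1}$ spans a hyperplane tangent to $C$ at $g-1$ points, called a \emph{theta hyperplane}. Caporaso and Sernesi \cite{CS} showed that these hyperplanes determine $C$. The search for explicit equations of $C$ in terms of them goes back to the classical theory of bitangents; see \cite{Cob}. In genera $4$ and $5$ Lehavi \cite{L4,L5} obtained the quadrics through $C$ by intersecting linear spans, one for each Steiner set; see also \cite{CKRS,HPS} for genus $4$. \c Celik and Lehavi \cite{CL} reached genera $6$ and $7$ by applying a Veronese map of degree $n=2$ before taking spans. Their proof certifies numerical computations on two particular curves. They note that their dimension count allows genus $8$ and gives no information in higher genus, and they ask for a conceptual argument.

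We settle the validity of this formula for all $g\ge4$ and all $n$. In particular we prove it in genus $8$, and we show that it can go no further.

Section~\ref{s:main} states the results. Section~\ref{s:deg} introduces the degeneration used throughout, and Section~\ref{s:bin} translates its limit into the language of binary forms. The three properties that make up the formula are treated in Sections \ref{s:A}, \ref{s:C} and~\ref{s:B}. One polynomial identity is verified in the appendix.

\section{Notation, the main theorem, and the plan of its proof}\label{s:main}

Let $C$ be a generic complex curve of genus $g\geq4$, and let $l_\theta\in H^0(K_C)$ be an equation of the theta hyperplane of $\theta$. For $0\ne\ga\in JC[2]$, the \emph{Steiner set} $\Sigma_\ga$ consists of the pairs $\{\theta,\theta+\ga\}$ of odd theta characteristics. Let $\pi^n$ be the $n$-th symmetric power of the multiplication map $\pi:\Sym^2H^0(K_C)\to H^0(2K_C)$. Put $W_\ga=H^0(K_C+\ga)$, and define two subspaces of $\Sym^n\Sym^2H^0(K_C)$:
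\[
S_{n,\ga}=\operatorname{span}\{(l_\theta l_{\theta+\ga})^n\}_{\Sigma_\ga},\qquad
V_{n,\ga}=(\pi^n)^{-1}\operatorname{span}\{(w^2)^n\}_{w\in W_\ga}.
\]
Here $w^2\in H^0(2K_C)$. The first space is computed from the theta hyperplanes. It lies in the second, since $\pi(l_\theta l_{\theta+\ga})=w_\theta^2$ for some $w_\theta\in W_\ga$. The reconstruction formula in question is
\begin{equation}\label{e:formula}
\bigcap_{\ga\ne0}S_{n,\ga}=\ker\pi^n .
\end{equation}
The space $V_{2,\ga}$ is the preimage under $\pi^2$ of the image of
\[
m_\ga:\Sym^4W_\ga\to\Sym^2H^0(2K_C),\qquad w^4\mapsto w^2\cdot w^2 .
\]
The dimension of the target minus that of the source is $d_g=\binom{3g-2}2-\binom{g+2}4$. This is $50,45,21$ for $g=6,7,8$, and is negative for $g\ge9$.

\begin{definition}[\cite{CL}, for $n=2$]
Properties {\bf A}, {\bf B}, {\bf C} are the following statements.
\begin{itemize}
\item[({\bf A})] Every $V_{2,\ga}$ has codimension $d_g$.
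\item[({\bf B})] $S_{2,\ga}=V_{2,\ga}$ for every $\ga\neq0$.
\item[({\bf C})] $\bigcap_{\ga\neq0} V_{2,\ga}=\ker\pi^2$.
\end{itemize}
\end{definition}

The main theorem of \cite{CL} says that all three hold for $g=6,7$.

\begin{theorem}\label{t:main}
Let $C$ be a generic complex curve of genus $g\ge6$. Then Property {\bf B} holds, and every $V_{2,\ga}$ has codimension $\max(d_g,0)$. Properties {\bf A} and {\bf C} hold for $g=6,7,8$ and fail for all $g\ge9$.
\end{theorem}

\subsection*{The steps of the proof}
We degenerate $C$ to a rational curve with $g$ elliptic tails. The moduli space of pairs $(C,\ga)$ is irreducible, so an open condition on such a pair can be checked for a single $\ga$.
\begin{enumerate}
\item After rescaling, the limit of $m_\ga$ is governed by the covariants of the binary quartic. This shows that $m_\ga$ has maximal rank (Proposition~\ref{p:A}).
\item Each tail has three points of order two. Comparing the resulting $3^g$ limits shows that the images of the $m_\ga$ meet in $0$ for $g\le8$ (Proposition~\ref{p:C}).
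\item The Schottky--Jung identities reduce Property {\bf B}, in any genus, to linear equations involving at most six tails (Proposition~\ref{p:B}).
\end{enumerate}

\begin{corollary}
For a generic curve of genus $g\ge4$, formula \eqref{e:formula} holds if and only if either $n=1$ and $g\in\{4,5\}$, or $n=2$ and $g\in\{6,7,8\}$.
\end{corollary}
\begin{proof}
The case $n=1$, $g\le5$ is \cite{L4,L5}, and the case $n=2$, $g\ge6$ is Theorem~\ref{t:main}. For the others fix $0\ne Q\in I_2(C)=\ker\pi$. It has rank at least $3$.

If $n\ge3$, a suitable multiple of a $3\times3$ minor is a form of degree $n$ that vanishes at all $l_\theta l_{\theta+\ga}$ but not at $Q$. Thus $Q^n\notin S_{n,\ga}$.

Suppose that a linear form $\lambda\ne0$ kills $S_{1,\ga}$, and choose a linear form $\mu$ with $\mu(Q)\ne0$. Then $\lambda\mu$ kills $S_{2,\ga}$ but not $Q\cdot\Sym^2H^0(K_C)$, so $S_{2,\ga}\not\supset\ker\pi^2$. For $g\le5$ such a $\lambda$ exists, because $\dim\Sym^2W_\ga<3g-3$; hence $n=2$ fails. For $g\ge6$ Property {\bf B} rules out such a $\lambda$; hence $n=1$ fails.
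\end{proof}

\begin{corollary}
A generic canonical curve of genus $8$ is cut out by the quadrics $Q$ such that $Q\cdot\Sym^2H^0(K_C)\subset S_{2,\ga}$ for all $\ga\neq0$.
\end{corollary}
\begin{proof}
By \eqref{e:formula} these are exactly the elements of $I_2(C)$. They cut out $C$ by the Enriques--Babbage theorem.
\end{proof}

The description of the Schottky locus in \cite{CL} uses only \eqref{e:formula} and the Enriques--Babbage theorem, so it too holds in genus $8$.

\begin{question}
For which special curves of genus $6$, $7$ or $8$ does \eqref{e:formula} fail? Our argument does not describe this locus.
\end{question}

\section{Degenerating to a rational curve with elliptic tails}\label{s:deg}

Fix distinct $x_1,\dots,x_g\in\CC$ and put $f=\prod(x-x_j)$. For each $j$ take an elliptic curve with flat coordinate $\zeta$, Weierstrass function $\wp$, and a local coordinate $v=\zeta+O(\zeta^2)$. Glue it to $\PP^1$ by $uv=t$, where $u=x-x_j$. This gives a family $C_t$ of stable curves of genus $g$, smooth for $t\ne0$. We omit the index $j$ when working on one tail.

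Call $\ga$ \emph{full} if it is nonzero on every tail. A full $\ga$ is a choice, on each tail, of one of the three roots $e,e',e''$ of the Weierstrass cubic. The sections of $K+\ga$ and of $2K$ form free $\CC[[t]]$-modules of ranks $g-1$ and $3g-3$. We call the first $\cW_\ga$, and we call the dual of the second $\Lambda_0$. Restriction to $\PP^1$ identifies $\cW_\ga/t\cW_\ga$, for every full $\ga$, with
\[
W=\{p\,dx/f:\ \deg p\le g-2\}.
\]
Let $\cD\subset\Lambda_0/t\Lambda_0$ be the space of functionals that depend only on the restriction to $\PP^1$. It has dimension $2g-3$. At $x_j$ we write differentials and quadratic differentials on $\PP^1$ as
\[
\sum w_nu^n\,\frac{du}u,\qquad \sum\phi_nu^n\Big(\frac{du}u\Big)^2,
\]
so that $\phi_n\in\cD$. Evaluation at $w^2$ turns elements of $\cD$ into quadratic forms on $W$; for instance $\phi_n=\sum_{a+b=n}w_aw_b$.

On a tail put $\xi=\wp-e$, $s=\sqrt\xi=\zeta^{-1}+\cdots$, and $\kappa_e=(e-e')(e-e'')$. Then $s'^2=\xi^2+3e\xi+\kappa_e$. Sections of $K+\ga$ and of $2K$ have $t$-adic expansions
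\[
\big(s\,a(\xi)-s'\,b(\xi)\big)d\zeta,\qquad \big(A(\wp)-\tfrac12\wp'B(\wp)\big)d\zeta^2,
\]
where $a=\sum a_i\xi^i$, $A=\sum A_i\wp^i$, and likewise for $b,B$. Substituting $u=t/v$ shows that, up to higher powers of $t$,
\begin{equation}\label{e:orders}
a_i=-t^{2i}w_{2i},\quad b_i=-t^{2i+1}w_{2i+1},\quad A_{i+1}=t^{2i}\phi_{2i},\quad B_i=t^{2i+1}\phi_{2i+1}.
\end{equation}
Regard the $A_i,B_i$ as elements of $\Lambda_0$, and define elements of $\Lambda_0[t^{-1}]$ and of its symmetric square by
\[
E^e=\frac{A(e)}{\kappa_et^2},\qquad
R^e=E^e\cdot A'(e)-3et^2(E^e)^2-\frac{B(e)^2}{4t^2},\qquad \Omega^e=\frac{R^e}{2\kappa_et^4}.
\]

\begin{lemma}\label{l:limit}
Let $w\in\cW_\ga$, and let $e$ be the root chosen by $\ga$ on the $j$-th tail. Then $E^e(w^2)=b_0^2/t^2$ and $\Omega^e(w^2\cdot w^2)=b_0^3b_1/t^6$. These lie in $\CC[[t]]$ and reduce to
\[
E_j:=w_1^2,\qquad \Omega_j:=w_1^3w_3\qquad(\text{coefficients taken at }x_j).
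\]
\end{lemma}
\begin{proof}
For $w^2$ we have $A=\xi a^2+(\xi^2+3e\xi+\kappa_e)b^2$ and $B=2ab$. Hence $A(e)=\kappa_eb_0^2$, $A'(e)=a_0^2+3eb_0^2+2\kappa_eb_0b_1$ and $B(e)=2a_0b_0$. Substitute and use \eqref{e:orders}.
\end{proof}

Let $\Lambda$ be the lattice generated by $\Lambda_0$ and all $3g$ elements $E_j^e$. The images of $\cD$ and of the $E^e_j$ span $\Lambda/t\Lambda$.

\begin{lemma}\label{l:three}
On each tail, $\phi_0=0$ and $\phi_2=\sum_eE^e$ in $\Lambda/t\Lambda$. Moreover $2(R^e-R^{e'})/\big((e-e')t^2\big)$ lies in $\Sym^2\Lambda$ and reduces to $\phi_2^2-\sum_e(E^e)^2-\phi_1\phi_3$.
\end{lemma}
\begin{proof}
By \eqref{e:orders} and Lagrange interpolation,
\[
A(\wp)\equiv t^2\sum_eE^e(\wp-e')(\wp-e'')\pmod{t^4\Lambda_0}.
\]
The coefficients of $\wp$ and $\wp^2$ give the first assertion. Write $B(e)/t\equiv\hat\phi_1+et^2\hat\phi_3\pmod{t^4}$, where $\hat\phi_{2i+1}=B_i/t^{2i+1}$ lifts $\phi_{2i+1}$. Modulo $t^4\Sym^2\Lambda$ we get
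\[
R^e\equiv-\tfrac14\hat\phi_1^2+t^2\big((e-e'')E^eE^{e'}+(e-e')E^eE^{e''}-\tfrac e2\hat\phi_1\hat\phi_3\big).
\]
Now subtract the same expression for $e'$.
\end{proof}

\section{Computing with binary quartics}\label{s:bin}

Let $\cP_n$ be the $\mathrm{SL}_2$-module of polynomials of degree at most $n$. Put $d=g-2$ and identify $W$ with $\cP_d$. An element $F\in\Sym^4W$ is then a symmetric polynomial $F(X_1,\dots,X_4)$ of degree at most $d$ in each variable. We write $F[\,\cdot\,]$ for its pairing with quartic forms on $W$. Expand
\begin{multline*}
F(x+\sqrt\sigma,x-\sqrt\sigma,y+\sqrt\rho,y-\sqrt\rho)\\
\equiv F_0(x,y)+\sigma F_1(x,y)+\rho F_1(y,x)+\sigma\rho F_2(x,y)\pmod{\sigma^2,\rho^2}.
\end{multline*}
We call $(F_0,F_1,F_2)$ the \emph{triple} of $F$. A term of degree $k-2i$ in $F_i$ has \emph{weight} $k$. Note that $F[\cD\cdot\cD]=0$ if and only if $F_0=0$.

The triple of $p^4$ is the square of the pair $(p^2,pp''-p'^2)$. By the covariance of the Hessian, this pair depends equivariantly on $p$ as an element of
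\[
\mathbf M=\Big\{(G_0,G_1):\ G_0\in\cP_{2d},\ G_1+\tfrac1{4d-2}G_0''\in\cP_{2d-4}\Big\}\cong\cP_{2d}\oplus\cP_{2d-4}.
\]
So taking triples is an equivariant map $\Sym^4\cP_d\to\Sym^2\mathbf M$.

Put $z=x-y$. Highest weight vectors are the homogeneous translation invariant elements. In $\cP_a\otimes\cP_b$ they are the multiples of powers of $z$. In $\Sym^4\cP_d$ they are the leading coefficients of covariants of degree $d$ of the quartic with roots $X_i$. By the classical list of these covariants \cite[Ch.~V]{GY}, they are combinations of the monomials
\[
P^aI^bJ^cT^\epsilon,\qquad 2a+2b+3c+3\epsilon\le d,\quad\epsilon\le1,
\]
where, with $\lambda=z^2-\sigma-\rho$,
\[
P=z^2+2\sigma+2\rho,\quad T=z(\sigma-\rho),\quad I=\lambda^2+12\sigma\rho,\quad J=\lambda^3-36\lambda\sigma\rho .
\]
We list triples, omitting the powers of $z$:
\[
\begin{array}{c|lll}
\text{weight}\\\hline
2&P=(1,2,0)\\
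4&P^2=(1,4,8)&I=(1,-2,14)\\
6&P^3=(1,6,24)&PI=(1,0,6)&J=(1,-3,-30)\\
8&P^2I=(1,2,6)&I^2=(1,-4,36)&PJ=(1,-1,-42)\\
10&PI^2=(1,-2,20)&IJ=(1,-5,-4)&P^2J=(1,1,-46)\\
12&I^3=(1,-6,66)&J^2=(1,-6,-42)
\end{array}
\]
Every $F$ is a polynomial in $m=(x+y)/2$ and $P,T,I$. Writing $F_i=\sum_kF_{i,k}(m)z^k$, the first two rows therefore give
\begin{equation}\label{e:diag}
F_{1,0}=2F_{0,2},\qquad F_{2,0}=12F_{0,4}-F_{1,2}.
\end{equation}

\begin{lemma}\label{l:triples}
\emph{(a)} If $d\le6$, then $F$ is determined by its triple.

\emph{(b)} If $d\ge7$, every $F_0\in\Sym^2\cP_{2d}$ occurs. Every $F_1\in z(\cP_{2d-5}\otimes\cP_{2d-1})$ occurs with $F_0=0$.

\emph{(c)} If $F_0=F_1=0$, then $F_2=z^2h$ with $h\in\Sym^2\cP_{2d-6}$. For $d\ge8$ every such $h$ occurs. For $d=7$ every $h$ with zero invariant component occurs.
\end{lemma}
\begin{proof}
It suffices to consider highest weight vectors.

(a) The monomials are $1,T,PT,IT,JT$ and those of the table other than $P^2J$. In each weight their triples are independent.

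(b) For $n\ge2$, the monomials $P^aI^bJ^c$ with $2a+2b+3c\le n$ realize $F_0=z^{2k}$ for all $0\le k\le n$. Multiplying such monomials by $T$, $P^2-I$ and $PI-J$ realizes $F_0=0$ and $F_1=z^k$ for $1\le k\le2d-4$.

(c) The first claim follows from \eqref{e:diag}. The rows of weights $6,8,12$ give $F_2=z^2,z^4,z^8$ already for $d=6$. For $d\ge8$, multiplying them by monomials gives all positive even powers up to $z^{2d-4}$. For $d=7$, the row of weight $10$ gives $z^6$.
\end{proof}

We next express the local functionals through triples. Put $N_j=3E_j-\phi_2$, with $\phi_2$ taken at $x_j$, and define
\[
\cE\chi=-\tfrac16f''\chi+\tfrac13f'\chi'-\gamma f\chi'',\qquad\gamma=\frac{g+3}{6(g-5)}.
\]
For $\chi\in\cP_{g-4}$, the polynomial $\cE\chi+(f\chi)''/(4d-2)$ is a multiple of the second transvectant of $f$ and $\chi$. Hence $(f\chi,\cE\chi)$ lies in $\mathbf M$ and is equivariant in $(f,\chi)$. Expanding $p/f$ at $x_j$ shows that $E_j$ and $N_j$ are linear forms on $\mathbf M$, with
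\begin{equation}\label{e:EN}
\begin{aligned}
f'(x_j)^2E_j(G)&=-\tfrac12G_1(x_j)+(\text{a linear form in }G_0),\\
f'(x_j)^2N_j(G)&=-\tfrac32(G_1-\cE\chi)(x_j)\qquad\text{if }G_0=f\chi .
\end{aligned}
\end{equation}

For finer local computations translate $x_j$ to $0$ and put
\[
\eta_n=\tfrac12\sum_{a+b=n}\big((a-b)^2-n\big)w_aw_b .
\]
Then $F[\phi_k\phi_n]$, $F[\eta_k\phi_n]$, $F[\eta_k\eta_n]$ are the coefficients of $x^ky^n$, $x^{k-2}y^n$, $x^{k-2}y^{n-2}$ in the three entries of the triple of
\begin{equation}\label{e:unit}
F\prod_i\frac{X_i}{f(X_i)}=\frac{F}{f'(0)^4}\Big(1-\frac{f''(0)}{f'(0)}(x+y)+\text{terms of weight}\ge2\Big).
\end{equation}
Expanding both sides verifies the identity
\begin{multline}\label{e:omega}
64\,w_1^3w_3=4\eta_2\eta_4+3\eta_3\phi_3-4\eta_4\phi_2-\eta_5\phi_1\\
-16\eta_2\phi_4+10\phi_1\phi_5+16\phi_2\phi_4-9\phi_3^2 .
\end{multline}
In particular $F[\Omega_j]$ depends only on the triple. Below, $[y^k]$ denotes the coefficient of the monomial $y^k$.

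\begin{lemma}\label{l:omega}
Let $x_j=0$, $F_0=0$, $F_1=xz\sum\nu_{ab}x^ay^b$ and $F_2(0,0)=0$. Then $[y]F_2=-\nu_{10}/2$, and
\[
64f'(0)^4F[\Omega_j]=4[y^2]F_2+\nu_{20}+3\nu_{11}-7\nu_{02}-\frac{f''(0)}{f'(0)}(2\nu_{10}-4\nu_{01}).
\]
\end{lemma}
\begin{proof}
Relation \eqref{e:diag} gives $\nu_{00}=0$ and the value of $[y]F_2$, so the triple starts in weight $5$. Only the first line of \eqref{e:omega} contributes. On the part of weight $6$ it gives $4[y^2]F_2+\nu_{20}+3\nu_{11}-7\nu_{02}$. On $x+y$ times the part of weight $5$ it gives $2\nu_{10}-4\nu_{01}$. Now apply \eqref{e:unit}.
\end{proof}

Together with \eqref{e:EN}, this shows that for a triple $(0,0,z^2h)$ we have, up to nonzero factors,
\begin{equation}\label{e:h}
F[E_jE_k]=h(x_j,x_k)\quad(j\ne k),\qquad F[\Omega_j]=h(x_j,x_j).
\end{equation}

\begin{lemma}\label{l:inj}
Let $6\le g\le8$, and suppose that $F[\cD\cdot\cD]=F[E_j\cD]=0$ for all $j$. Suppose also that for each $j$ at most one of the $g$ numbers $F[\Omega_j]$, $F[E_jE_k]$ $(k\ne j)$ is nonzero. Then $F=0$.
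\end{lemma}
\begin{proof}
We have $F_0=0$. The polynomial $F_1/z$ has degree at most $2g-9<g$ in $x$ and vanishes at all $x_j$, so $F_1=0$. By \eqref{e:h}, each $h(x_j,\cdot)$ has $g-1>2g-10$ zeros. Hence $h=0$, and Lemma~\ref{l:triples}(a) applies.
\end{proof}

\section{Determining the codimension of $V_{2,\ga}$}\label{s:A}

\begin{proposition}\label{p:A}
For generic $C$, the map $m_\ga$ is injective if $6\le g\le8$ and surjective if $g\ge9$.
\end{proposition}
\begin{proof}
Fix a full $\ga$. Lift a basis of $\cD$ to $\Lambda_0$ by evaluating at $2g-3$ fixed general points of $\PP^1$. Let $\mu$ be $m_\ga$ followed by the following functionals: all pairwise products of these lifts and the $E_j^e$ chosen by $\ga$, and the corresponding $\Omega_j^e$. Over $\CC((t))$ the maps $\mu$ and $m_\ga$ have equal rank. By Lemma~\ref{l:limit}, $\mu$ has a reduction $\mu_0$ modulo $t$. For $g\le8$ it is injective by Lemma~\ref{l:inj}.

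Let $g\ge9$. We split the components of $\mu_0$ into four groups, and use Lemma~\ref{l:triples} to bound the rank of each group on the kernel of the preceding ones.
\begin{enumerate}
\item The group $\cD\cdot\cD$ records $F_0$ and has rank $\binom{2g-2}2$.
\item The $E_j\cD$ record the $F_1(x_j,\cdot)$ and have rank $g(2g-4)$.
\item Now $F_1=zf(x)r(x,y)$, with $r\in\cP_{g-9}\otimes\cP_{2g-5}$ arbitrary. By \eqref{e:diag} the $E_j^2$ record the $r(x_j,x_j)$, so they have rank $g$.
\item By \eqref{e:h}, the $E_jE_k$ $(j\neq k)$ and $\Omega_j$ have rank $\binom{g+1}2$ if $g\ge10$, and at least $\binom{g+1}2-1$ if $g=9$. This holds already on the subspace $F_0=F_1=0$.
\end{enumerate}
For $g\ge10$ the total is $\binom{3g-2}2$, as required.

\emph{The case $g=9$.} Here $\mu_0$ has rank at least $299$, and we need $300$. Suppose that the generic rank of $m_\ga$ is $299$. Then, for every choice of our data, each element of $\ker\mu_0$ lifts to $\ker\mu$. Also the rank in (4) is attained on $F_0=F_1=0$, so every $F_1=zf(x)f(y)\chi(y)$ with $\chi\in\cP_4$ comes from an element of $\ker\mu_0$. We find an obstruction in order $t^2$.

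Take $x_9=0$ and put $p=f/x$. Choose tails with $e=0$ for $j\le8$ and $e=\frac13$ for $j=9$, and glue with $v=-s/s'$. From $v^{-2}=\xi+3e+\kappa_e/\xi$ and $s\,d\zeta=-v\,ds$ we get, modulo $t^4$,
\[
\Big(1-\frac{3et^2}{2u^2}\Big)w\equiv-\sum_i\Big(\frac{a_i}{t^{2i}}+\frac{b_i}{t^{2i+1}}u\Big)(u^2-3et^2)^i\,\frac{du}u .
\]
Thus $w\mapsto\hat w=\big(1-\frac{t^2}{2x^2}\big)w$ identifies $\cW_\ga$ with $W[t]$ modulo $t^3$. To this order $E_9^e=\hat w_1^2+2t^2\hat w_1\hat w_3$, and $\Omega_9^e$ is $\hat w_1^3\hat w_3$ plus $t^2$ times a quartic of weight $8$. The other functionals are their reductions applied to $\big(1+\frac{t^2}{2x^2}\big)\hat w$.

Consider
\[
F^*=\tfrac13T(PI-J)\equiv z^5(\sigma^2-\rho^2)+cz^3\sigma\rho(\sigma-\rho)\pmod{\sigma^3,\rho^3},
\]
where $c$ is an absolute constant. It has weight $9$. Its triple is zero, and stays zero after multiplication by a regular function. So modulo $t^3$ the only contribution to $\mu(F^*)$ comes from $\hat w_1\hat w_3$. Contracting $F^*$ with this form gives a nonzero multiple of $(y^5,cy^3)\in\mathbf M$.

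The $t^2$-coefficient of a lift of $F^*$ to $\ker\mu$ is therefore an $F\in\Sym^4W$ with two properties. It is killed by all components of $\mu_0$ except $E_9\cD$ and $E_9E_j$, $j\le8$. Its contraction with $E_9$ agrees, on $\cD$ and on these $E_j$, with a nonzero multiple of $(y^5,cy^3)$.

Rescale $F$ so that $F_1(0,y)=p(0)y^5$. Then $F_1=zp(x)\big(zy^3+x\,r(y)\big)$ for some $r\in\cP_{13}$. The nine conditions $F[E_j^2]=0$ and \eqref{e:diag} show that $f$ divides $r$. Subtracting an element of $\ker\mu_0$, we may assume
\[
F_0=0,\qquad F_1=p(x)z^2y^3.
\]
By \eqref{e:EN} and \eqref{e:diag}, for $j,k\le8$ we have
\[
F_2(x_j,x_k)=0,\qquad F_2(0,x_j)=c\,p(0)x_j^3,\qquad F_2(x,x)=-p(x)x^3.
\]
Hence, with $Q(x,y)=-\frac12y^3+(c+\frac12)z^2y$,
\[
F_2=p(x)Q(x,y)+p(y)Q(y,x)+z^2h,
\]
where $h\in\Sym^2\cP_8$ vanishes at $(x_j,x_k)$ for all $j\ne k$. Apart from $z^2h$ the triple has weight at least $7$, so $F[\Omega_9]=0$ gives $h(0,0)=0$. For $j\le8$, Lemma~\ref{l:omega} turns $F[\Omega_j]=0$ into
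\[
h(x_j,x_j)=2x_j^3p''(x_j)-\tfrac92x_j^2p'(x_j).
\]

The only invariant in $\Sym^4\cP_7$ is $I^2J$, whose $F_0$ is nonzero. So our triple has no invariant component. It follows that the invariant component of $h$ is a linear function of $p$, and hence a polynomial in $x_1,\dots,x_8$. By Lagrange interpolation, this component is a nonzero constant times
\[
\sum_{j\le8}\frac{h(x_j,x_j)}{f'(x_j)^2}\ \iota\Big(\frac f{x-x_j}\Big),
\]
where $\iota$ is the quadratic invariant of binary octics. As $x_2\to x_1$, the first two terms have double poles with the same leading coefficient, and the others stay bounded. That coefficient is nonzero, because $\iota$ does not vanish on a general octic with a root at $0$. This is a contradiction.
\end{proof}

\section{Intersecting the spaces $V_{2,\ga}$}\label{s:C}

\begin{proposition}\label{p:C}
For a generic curve of genus $6$, $7$ or $8$, the images of the maps $m_\ga$ have zero intersection.
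\end{proposition}
\begin{proof}
Take the $x_j$ generic. On $C_t$ the maps $m_\ga$ with $\ga$ full are injective. By semicontinuity it suffices to show that their images meet in $0$ over $\CC((t))$.

Suppose that $\Phi\ne0$ lies in all of them. Scale $\Phi$ so that, as a symmetric bilinear form on $\Lambda$, it is integral with reduction $\bar\Phi\ne0$. By Lemma~\ref{l:inj}, the products of elements of $\cD$ and the $E_j$ already define an injective map on $\Sym^4W$. So $m_\ga^{-1}\Phi$ is integral. Let $F^\ga\in\Sym^4W$ be its reduction. Lemma~\ref{l:limit} gives two facts:
\begin{itemize}
\item On the products just mentioned $F^\ga$ agrees with $\bar\Phi$, where $E_j$ is read as the $E_j^e$ chosen by $\ga$.
\item The number $F^\ga[\Omega_j]$ depends only on the root chosen on the $j$-th tail.
\end{itemize}

\emph{Step 1: changing two roots.} Vary $\ga$ between two roots on the $j$-th tail and two roots on the $k$-th tail, $j\ne k$. The alternating sum of the four $F^\ga$ is killed by all components of $\mu_0$ except possibly $E_jE_k$. It vanishes by Lemma~\ref{l:inj}. Hence $\bar\Phi$ pairs any difference of two $E_j^e$ to zero with any difference of two $E_k^e$.

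\emph{Step 2: changing one root.} Let $F=F^\ga-F^{\ga'}$, where $\ga,\ga'$ differ only on the $j$-th tail. By Lemma~\ref{l:three}, $3E_k^e-\phi_2$ is a sum of differences as in Step 1, and $\phi_0=0$ at every point. So for all $k,l\ne j$, and with $\phi_0$ taken at any of the $g$ points,
\[
F[\cD\cdot\cD]=F[E_k\cD]=F[E_kE_l]=F[\Omega_k]=F[E_jN_k]=F[E_j\phi_0]=0.
\]
We claim that this linear system forces $F=0$. By Lemma~\ref{l:inj} it is enough to prove $F_1=0$. The polynomial $F_1/z$ has degree at most $2g-9$ in $x$ and vanishes at $g-1$ points, which settles $g\le7$.

For $g=8$ it suffices to check the claim at one configuration. Take $f=x^8+x$, $x_j=0$ and $p=x^7+1$. The conditions on $E_k\cD$ and $E_j\phi_0$ give $F_1=zp(x)p(y)\chi(y)$ with $\chi\in\cP_4$.

Fix a root $x_k$ of $p$. The polynomial $F_2(x_k,\cdot)$ has degree at most $8$ and is divisible by $p$. It has a double zero at $x_k$ by Lemma~\ref{l:omega}. Since $F_1(0,\cdot)=-f\chi$, the condition on $E_jN_k$ and \eqref{e:EN} give $F_2(x_k,0)=-\cE\chi(x_k)$. Therefore
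\[
F_2(x_k,y)=\tfrac13p'(x_k)\Big(\chi'(x_k)-\frac{4\chi(x_k)}{x_k}\Big)p(y)(y-x_k).
\]
We apply Lemma~\ref{l:omega} at $x_k$. There $f''/f'=8/x_k$ and $\nu_{10}=\nu_{20}=0$, while
\[
(\nu_{01},\nu_{11},\nu_{02})=p'^2\cdot(\chi,\ 3\chi/x_k,\ \chi'+3\chi/x_k).
\]
So $F[\Omega_k]=0$ reads $17x_k\chi'(x_k)=44\chi(x_k)$. This holds at seven points and $\deg\chi\le4$, so $17x\chi'=44\chi$ identically. Thus $\chi=0$.

\emph{Step 3: the common limit.} All the $F^\ga$ now equal a single $F$. Each $\Phi(R^e)$ is divisible by $t^4$. Hence Lemma~\ref{l:three} gives, at every $x_j$ and for $k\ne j$,
\begin{equation}\label{e:step3}
F[\phi_0\cD]=F[N_j\cD]=F[N_jN_k]=F[3w_1^4-\phi_2^2+\phi_1\phi_3]=0 .
\end{equation}
We claim that this system too forces $F=0$. The first condition says that $F_0=f(x)f(y)\psi$ with $\psi\in\Sym^2\cP_{g-4}$. By Lemma~\ref{l:inj} it suffices to prove $\psi=0$.

The second condition and \eqref{e:EN} give $F_1=f(y)\cE_x\psi+f(x)r(y)$ for some polynomial $r$. The first relation in \eqref{e:diag} then shows that $\psi(x,x)$ vanishes at all $x_j$. So $\psi(x,x)=cf(x)$ for a constant $c$, which is zero if $g\le7$. The same relation gives
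\[
r=\tfrac{2c}3(ff''-f'^2)+f\big((\tfrac12+\gamma)\psi_{xx}-\tfrac12\psi_{xy}\big),
\]
with the derivatives of $\psi$ taken on the diagonal.

Translate $x_j$ to $0$ and, for this computation, scale $f$ so that $f=x+ax^2+\cdots$. At the origin $\psi_{xx}+\psi_{xy}=ac$. The lowest terms of $F_0$ and $F_1$ are $\frac c2xy(x+y)$ and $\frac c6(y-4x)$. The coefficient of $xy$ in $F_1$ is $\frac16(5\psi_{xx}-3\psi_{xy}-7ac)$. By \eqref{e:unit},
\[
F[\phi_2^2]=-\psi_{xx},\qquad F[\phi_1\phi_3]=-\tfrac12\psi_{xy},\qquad F[\phi_1\eta_3]=\tfrac23(\psi_{xx}-\psi_{xy}).
\]
Now use the identities
\[
3w_1^4-\phi_2^2+\phi_1\phi_3=N_j\phi_2-\tfrac18\phi_1(\phi_3-3\eta_3),\qquad N_j^2=9w_1^4-2N_j\phi_2-\phi_2^2 .
\]
With \eqref{e:step3}, the first gives $3\psi_{xy}-4\psi_{xx}=0$ at $(x_j,x_j)$. The second then gives $F[N_j^2]=F[2\phi_2^2-3\phi_1\phi_3]=0$. For degree reasons, $3\psi_{xy}-4\psi_{xx}$ vanishes on the whole diagonal. If $g\le7$, it follows that $z^4$ divides $\psi$, so $\psi=0$.

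Let $g=8$, and specialize again to $f=x^8+x$. The two restrictions to the diagonal that we have found are the first two projections of $\Sym^2\cP_4=\cP_8\oplus\cP_4\oplus\cP_0$. Hence
\[
\psi=c\big(x^4y^4+\tfrac12(x+y)\big)+c'z^4 .
\]
The common kernel of $\cD$ and the $N_j$ on $\mathbf M$ is spanned by $(0,f)$. Since all $F[N_jN_k]$ vanish, including those with $j=k$, there is a polynomial $n$ with
\[
F_2=\cE_x\cE_y\psi+f(x)n(y)+n(x)f(y).
\]
Also $r=\frac{2c}{21}(8ff''-7f'^2)=c(32x^7-\frac23)$. So the part of weight $10$ of the triple is, for some constant $n_5$,
\begin{align*}
&c\big(x^5y^5+\tfrac12(x^9y+x^8y^2+x^2y^8+xy^9)\big),\\
&c\big(-\tfrac23x^8-\tfrac{10}3x^7y-\tfrac{14}3x^6y^2-6x^3y^5+32xy^7+\tfrac16y^8\big),\\
&c\big(36x^3y^3-\tfrac{14}9(x^6+y^6)\big)+n_5(x^5y+xy^5).
\end{align*}
The functional of Lemma~\ref{l:ten} vanishes on the triple of every $F$. Here its value is $c(-\frac{31}2+\frac{671}2+\frac{256}9)$, so $c=0$.

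Suppose that $c'\ne0$, say $c'=1$. Then $r=0$. By \eqref{e:diag}, $F_2(x,x)=\frac{58}3f(x)^2$, so $n$ is a fixed constant times $f$. The triple is thus the value at $\Pi=f(x)f(y)$ of a linear equivariant map $\Sym^2\cP_8\to\Sym^2\mathbf M$. The $\Pi$ whose image is the triple of some $F$ form a submodule. The sixth transvectant of $x^8+x$ with itself is nonzero, so this submodule contains the summand $\cP_4$ of $\Sym^2\cP_8$, and hence contains $\Pi=z^6$. For this $\Pi$ the triple is $(z^{10},-\frac{13}3z^8,\frac{92}3z^6)$, where the last coefficient arises as
\[
\tfrac{58}3+\tfrac1{324}(-132\cdot144+102\cdot360-36\cdot480+9\cdot360).
\]
Being a highest weight vector, this triple must be a combination of those of $PI^2$ and $IJ$. Their coefficients satisfy $F_2=36F_0+8F_1$, and ours do not. So $c'=0$, and $F=0$.

It follows that $\bar\Phi$ kills all products of the generators of $\Lambda/t\Lambda$, except possibly $E^eE^{e'}$ for distinct roots on one tail. But $\bar\Phi(E^e\phi_2)=0$ says that any two of these three values add up to zero, so they vanish too. Thus $\bar\Phi=0$, a contradiction.
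\end{proof}

\section{Spanning by a Steiner set: concluding the proof}\label{s:B}

Let $\cQ\subset\Sym^2H^0(K_C)\oplus\Sym^2W_\ga$ be the space of pairs with equal images in $H^0(2K_C)$. For non-hyperelliptic $C$ it has dimension $g^2-3g+3$ and maps onto $\Sym^2W_\ga$. It contains the points $(l_\theta l_{\theta+\ga},w_\theta\cdot w_\theta)$.

\begin{proposition}\label{p:B}
For generic $(C,\ga)$ with $g\ge6$, every quadratic form on $\cQ$ vanishing at these points is pulled back from a form on $\Sym^2W_\ga$ vanishing at all squares.
\end{proposition}
\begin{proof}
The pulled back forms make up a space of dimension
\[
\dim\Sym^2\Sym^2W_\ga-\dim\Sym^4W_\ga=\tbinom g3+2\tbinom g4 .
\]
It suffices to bound the space of all forms vanishing at the points by this number, on $C_t$ with the $x_j$ generic and $t$ small.

\emph{Step 1: Fourier expansion.} Use a symplectic basis made of bases of the tails, and let $\ga=[0,\one]$ with $\one=(1,\dots,1)$. Identify $\FF_2^g$ with the subsets of $\{1,\dots,g\}$. In this proof $a,b,c,d$ denote subsets of even size. The Steiner set consists of the pairs $[a,\delta],[a,\delta+\one]$ with $a\cdot\delta$ odd. Put
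\[
\beta_d=\vartheta[d,\one](0,2\tau)/\vartheta[0,\one](0,2\tau).
\]
The Schottky--Jung identities \cite{Mum,Don} say that the $\beta_d$ are also the ratios of the second order theta constants of the Prym variety. (They are usually stated with $(1,0,\dots,0)$ in place of $\one$; the two forms differ by an element of $\mathrm{GL}_g(\ZZ)$.) The codifferentials of the Torelli and Prym maps are the two multiplication maps to $H^0(2K_C)$; see \cite[\S7]{Bea}. So the differentials of $\beta_d$ with respect to the two period matrices form an element $B_d\in\cQ$, and $B_\emptyset=0$. Set
\[
Q_{a,\delta}=\sum_d(-1)^{d\cdot\delta}(\beta_{d+a}B_d-\beta_dB_{d+a}).
\]
This is zero if $a\cdot\delta$ is even. If $a\cdot\delta$ is odd, differentiate the addition formula
\[
\vartheta[a,\delta](z)\,\vartheta[a,\delta+\one](z)=\sum_d(-1)^{d\cdot\delta}\vartheta[d,\one](2z,2\tau)\,\vartheta[d+a,\one](0,2\tau)
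\]
twice at $z=0$ and use the heat equation, as Grushevsky and Salvati Manni do in \cite{GS}. This shows that the first component of $Q_{a,\delta}$ is the product of the two gradients, up to a factor independent of $a,\delta$. The same computation on the Prym variety, with $\one$ replaced by $0$, shows that the second component is a square. So the $Q_{a,\delta}$ are our points, up to scale.

Let $R$ be a symmetric bilinear form with $R(Q_{a,\delta},Q_{a,\delta})=0$ for all $a,\delta$. Taking Fourier coefficients in $\delta$ shows that, whenever $a+b+c=0$, the sum
\begin{equation}\label{e:fourier}
\sum_d\beta_{d+a}\beta_{d+c}R(B_d,B_{d+b})
\end{equation}
is unchanged when $b$ and $c$ are swapped.

\emph{Step 2: the limit.} We expand near the diagonal period matrices. This method goes back to Poincar\'e, and was applied to Schottky--Jung relations in \cite{FGS}. Put $x_{jk}=x_j-x_k$ and $h_{jk}=x_{jk}^{-2}$. Let $H_d$ be the sum of $\prod h_{jk}$ over the perfect matchings of $d$.

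By the plumbing expansions \cite[Ch.~III]{Fay}, the normalized differentials are $c_jt\,y_j$, where $c_j\ne0$ is constant and $y_j\to dx/(x-x_j)^2$ on $\PP^1$. For $j\ne k$, the period $\tau_{jk}$ is a fixed nonzero constant times $c_jc_kt^2h_{jk}+O(t^3)$. Insert this in
\[
\vartheta[a,\delta](z,\tau)=\exp\Big(\frac1{2\pi i}\sum_{j<k}\tau_{jk}\partial_j\partial_k\Big)\prod_j\vartheta[a_j,\delta_j](z_j,\tau_{jj}).
\]
In the lowest order each odd factor is differentiated exactly once. Hence there are nonzero constant multiples $t_j$ of $t$ such that, with $t^d=\prod_{j\in d}t_j$, the following hold.
\begin{itemize}
\item $\beta_d/t^d\to H_d$.
\item After scaling all $B_d$ by one constant, the squarefree part of the first component of $B_d/t^d$ tends to $\sum_{\{j,k\}\subset d}H_{d\smallsetminus\{j,k\}}y_jy_k$.
\item The first component of $Q_{a,\delta}/t^a$ tends to a multiple of $l_{a\cap\delta}\,l_{a\smallsetminus\delta}$, where $l_S=\sum_{j\in S}H_{S\smallsetminus j}y_j$.
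\end{itemize}
The second component of $Q_{a,\delta}/t^a$ then converges too, since it is $w\cdot w$ with $w^2$ convergent on $\PP^1$. As $\sum_\delta Q_{a,\delta}=-2^gB_a$, the vector $B_a/t^a$ has a limit $\bar B_a$, which is a combination of the limits of the $Q_{a,\delta}/t^a$.

Put $\epsilon_j=dx/(x-x_j)$ and $\varphi_{jk}=\big(x_{jk}^2y_jy_k,(\epsilon_j-\epsilon_k)^2\big)$. The pairs with equal restrictions to $\PP^1$ form the space $\langle\varphi_{jk}\rangle\oplus\mathcal J$, where $\mathcal J$ consists of the quadrics in the $y_j$ that vanish on $\PP^1$. These quadrics are squarefree, and $\dim\mathcal J=\binom g2-(2g-3)=\binom{g-2}2$. The total dimension is $g^2-3g+3$, so this space is the limit of $\cQ$.

In \eqref{e:fourier} the terms of lowest order are those with $d\subset M:=a\cup b\cup c$. So any limit $R$ of our forms satisfies, for $a+b+c=0$,
\begin{equation}\label{e:Z}
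Z_a=Z_b=Z_c,\qquad\text{where } Z_b=\sum_{d\subset M}H_{d+a}H_{d+c}R(\bar B_d,\bar B_{d+b}),\ \text{etc.}
\end{equation}

We have $\bar B_{jk}=h_{jk}\varphi_{jk}$. For $M=\{1,2,3,4\}$ put
\[
s_1=x_{12}x_{34},\qquad s_2=x_{13}x_{42},\qquad s_3=x_{14}x_{23},
\]
so that $\sum s_i=0$. Put also $m_i=s_i^{-2}$ and $\mu_i=m_1m_2m_3/m_i^2$. The four quadrics $y_jl_{M\smallsetminus j}$ are independent, and the first component of $\bar B_M$ is half their sum. On $\PP^1$ we have $y_1l_{234}=\big(\sum_is_i^{-1}(\epsilon_1-\epsilon_{i+1})\big)^2$, and similarly for the other three. Adding the four squares gives
\begin{equation}\label{e:BM}
\bar B_M=\sum_{i=1}^3(H_M-\mu_i)\varphi^{(i)}+D_M,\qquad
D_M=-2\sum_{\{j,k\}\subset M}\frac{x_{jk}^2\,y_jy_k}{\prod_{l\in M\smallsetminus\{j,k\}}x_{lj}x_{lk}}.
\end{equation}
Here $\varphi^{(1)}=\varphi_{12}+\varphi_{34}$, and likewise for $i=2,3$, while $D_M\in\mathcal J$.

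The formula for $D_M$ has two consequences. For fixed $j,k$, the $D_M$ with $M\supset\{j,k\}$ form a basis of $\mathcal J$. If $M$ is obtained from a fixed set of five or six indices by omitting some, then $D_M$ is given by a symmetric polynomial of degree at most $2$ in each omitted point.

\emph{Step 3: at most four indices.} For $|M|\le3$, equations \eqref{e:Z} say that $R(\varphi_{jk},\varphi_{jk})=0$ and that $R(\varphi_{jk},\varphi_{jl})$ is symmetric in $j,k,l$. We impose $\binom g3+2\binom g4$ further linear conditions: the latter numbers vanish, and for disjoint pairs $R(\varphi_{jk},\varphi_{lm})=\lambda_{jklm}$ depends only on the union. It remains to show that $R=0$.

For $M=\{1,2,3,4\}$, the triples $(12,34,M)$ and $(\emptyset,M,M)$ give
\begin{equation}\label{e:four}
R(\varphi_{12},\bar B_M)=(H_M+2\mu_1)\lambda_M,\qquad R(\bar B_M,\bar B_M)=2\lambda_M\sum m_i^2 .
\end{equation}

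\emph{Step 4: five indices.} Fix five indices, and write $\hat m$ for the complement of $m$ among them. We claim that $R$ vanishes on the span of the corresponding $\varphi_{jk}$ and $D_{\hat m}$. Its values there satisfy a linear system, made of \eqref{e:Z}, the conditions of Step 3, and the quadratic dependence of $D_{\hat m}$ on $x_m$. The coefficients lie in $\ZZ[x_{jk}^{\pm1}]$. So it suffices to show that there is no nonzero solution over $\FF_5$ when the $x_j$ are the five elements of $\FF_5$.

If there were one, there would be one invariant under the translation group $\ZZ/5$, since we are in characteristic $5$. For it all $\lambda_{\hat m}$ equal one $\lambda$. Here $h_{jk}=\pm1$, $H_{\hat m}=1$ and $\mu_i=-1$. Equations \eqref{e:BM} and \eqref{e:four} give
\[
R(\bar B_{\hat m},\bar B_{\hat m})=\lambda,\qquad R(\varphi_{jk},\bar B_{\hat m})=-\lambda,\qquad R(\varphi_{jk},D_{\hat m})=-3\lambda\qquad(m\ne j,k).
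\]
The last expression is quadratic in $x_m$, so it equals $-3\lambda$ for all five $m$. Hence $R(\varphi_{jk},\bar B_{\hat j})=3\lambda$.

Now take the triple $(mn,\hat m,\hat n)$. Put $\Sigma=\sum_lh_{jk}h_{lm}h_{ln}$, where $\{j,k,l\}$ is the set of remaining indices. The equation $Z_{mn}=Z_{\hat n}$ reads
\[
h_{mn}R(\bar B_{\hat m},\bar B_{\hat n})-\lambda\Sigma=3h_{mn}\lambda+4\lambda\Sigma .
\]
So $R(\bar B_{\hat m},\bar B_{\hat n})=3\lambda$. A quadratic polynomial sums to zero over $\FF_5$, whence $\sum_m\bar B_{\hat m}=\sum_{j<k}\varphi_{jk}$. Pairing both sides with one $\bar B_{\hat n}$ gives $13\lambda=6\lambda$. Thus $\lambda=0$ and all the values vanish, which proves the claim.

Back over $\CC$, every $\varphi_{jk}$ is now orthogonal to all $\varphi_{lm}$ and to a basis of $\mathcal J$. So it lies in the kernel of $R$.

\emph{Step 5: six indices.} Let $M=\{1,\dots,6\}$, and write $D_{M\smallsetminus\{m,n\}}=D(x_m,x_n)$ with $D$ symmetric and of degree at most $2$ in each variable. By Step 4 and interpolation, $R\big(D(x,y),D(x',y')\big)$ vanishes for $x=x'$. By symmetry and degree it equals
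\[
\lambda'(x-x')(x-y')(y-x')(y-y')
\]
for a constant $\lambda'$. For the triple $(12,3456,M)$ we have $Z_M=0$, while
\[
Z_{3456}=2\lambda'\sum h_{34}h_{56}\,x_{35}x_{36}x_{45}x_{46},
\]
summed over the three matchings of $\{3,4,5,6\}$. Exactly one term has a pole along $x_3=x_4$, so the sum is nonzero and $\lambda'=0$. Any two elements of the basis $\{D_{12mn}\}$ of $\mathcal J$ involve at most six indices. Hence $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For generic $(C,\ga)$ with $g\ge6$, the map $\Sym^2W_\ga\to H^0(2K_C)$ is onto \cite{Bea,LS,CEFS}. Hence $\cQ$ maps onto $\Sym^2H^0(K_C)$.

Let a quadratic form on $\Sym^2H^0(K_C)$ annihilate $S_{2,\ga}$, and pull it back to $\cQ$. By Proposition~\ref{p:B}, it has $I_2(C)$ in its kernel, and the induced form on $H^0(2K_C)$ vanishes at every $w^2$ with $w\in W_\ga$. So it annihilates $V_{2,\ga}$. This proves Property {\bf B}.

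Proposition~\ref{p:A} gives the codimension of $V_{2,\ga}$. Therefore {\bf A} holds for $g\le8$. For $g\ge9$ every $V_{2,\ga}$ is the whole space, so {\bf A} and {\bf C} fail. Finally, Proposition~\ref{p:C} is Property {\bf C} for $g\le8$.
\end{proof}

\appendix
\section{A relation of weight ten}

\begin{lemma}\label{l:ten}
Define constants by the following table, in which blank entries are zero.
{\small\[
\begin{array}{c|rrrrrrrrrrr}
n&0&1&2&3&4&5&6&7&8&9&10\\\hline
\ell^0_n&-4617&-27&55&81&-9&-59&-9&81&55&-27&-4617\\
\ell^1_n&&&77&0&9&-4&-3&0&-7&84&-819\\
\ell^2_n&&&14&0&6&2&6&0&14
\end{array}
\]}
Then every $F\in\Sym^4\cP_6$ satisfies
\[
\sum_n\Big(\tfrac12\ell_n^0\,[x^ny^{10-n}]F_0+\ell_n^1\,[x^{n-2}y^{10-n}]F_1+\ell_n^2\,[x^{n-2}y^{8-n}]F_2\Big)=0 .
\]
\end{lemma}
\begin{proof}
It suffices to treat the sixteen monomial symmetric functions of degree $10$ with exponents at most $6$. Split the four exponents into pairs $\{a,b\}$ and $\{a',b'\}$. Put $n=a+b$ and $\eta=\frac12((a-b)^2-n)$, and define $\eta'$ in the same way from the second pair. Up to a common factor, this splitting contributes
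\[
\ell^0_n+\eta\,\ell^1_n+\eta'\ell^1_{10-n}+2\eta\eta'\ell^2_n .
\]
The contributions of the three splittings are listed below. In each case they add up to zero.
\[
\begin{array}{ll@{\qquad}ll}
6400:&-2160,\ 1080,\ 1080&5221:&81,\ 81,\ -162\\
6310:&-27,\ 81,\ -54&4420:&48,\ -24,\ -24\\
6220:&216,\ 216,\ -432&4411:&118,\ -59,\ -59\\
6211:&-162,\ 81,\ 81&4330:&81,\ 81,\ -162\\
5500:&-522,\ 261,\ 261&4321:&81,\ -6,\ -75\\
5410:&-363,\ 390,\ -27&4222:&0,\ 0,\ 0\\
5320:&90,\ 81,\ -171&3331:&0,\ 0,\ 0\\
5311:&48,\ -24,\ -24&3322:&54,\ -27,\ -27
\end{array}
\]
\end{proof}

\end{document}
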